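\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\la{{\lambda}}
\def\ov{\overline}

\begin{document}

\title[Hadamard matrices of order $764$]
{Hadamard matrices of order $764$ can be verified by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove without a computer that \DJ okovi\'c's two matrices of
Goethals--Seidel type of order $764$ are Hadamard matrices.
Only the verification is simplified; no new construction is obtained.
\end{abstract}

\subjclass[2020]{05B20, 05B30}

\maketitle

A square matrix $A$ of order $m$ with entries $\pm1$ is called a Hadamard
matrix if $AA^T=mI_m$. The present state of the existence problem is
described in the survey \cite{EK}.

The order $764=4\cdot191$ was settled in 2007 by \DJ okovi\'c \cite{DZ}. He
listed two quadruples of subsets of the integers modulo $191$, and left it to
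a computer to confirm that they are supplementary difference sets (SDS).
According to \cite{EK}, none of the known infinite families reaches this
order. The symmetric example recorded in \cite{DK} also comes from a computer
search.

In this note we replace the machine check by a short formula and a
calculation which is printed in full. Each quadruple has $33060$ differences.
The formula accounts for them by one table of $20$ lines, which requires only
scalar products of binary words of length four and additions of small
integers. We prove the whole result of \cite{DZ}:

\medskip
\emph{There are two inequivalent SDS's with parameters
$(191;85,90,90,100;174)$, and each of them gives a Hadamard matrix of
Goethals--Seidel type of order $764$.}
\medskip

This falls short of a conceptually simpler proof. The sets are those of
\cite{DZ}, we do not explain why they exist, and the printed calculation takes
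more space than an appeal to a computer. The gain is that no machine, and no
assertion of \cite{DZ}, has to be trusted. The use of multipliers and
cyclotomic numbers to count differences is classical \cite{HW,St}, and our
lists $L_t$ below are a compressed form of the cyclotomic numbers of order
$38$. We have only arranged the count so that the four sets and their
negatives are treated together.

From now on $x,y,r$ denote residues modulo $191$, while the indices $i,j,s$
are read modulo $19$. The powers of $-7$ form the group
$H=\{1,-7,49,39,-82\}$. Since $2^{19}\equiv-7$ and $2\notin\pm H$, the $38$
cosets of $H$ are the sets $\pm2^iH$. Give the label $i$ to the elements of
$2^iH$ and the label $\ov{i}$ to those of $-2^iH$. By doubling the elements
of $H$ eighteen times we find the labels of $1,2,\ldots,95$:
\[
\begin{array}{r|rrrrrrrrrr}
 &1&2&3&4&5&6&7&8&9&10\\ \hline
\rule{0pt}{2.6ex}0+&0&1&13&2&2&14&\ov{0}&3&7&3\\
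10+&\ov{11}&15&6&\ov{1}&15&4&10&8&\ov{16}&4\\
20+&\ov{13}&\ov{12}&16&16&4&7&1&\ov{2}&\ov{15}&16\\
30+&\ov{7}&5&\ov{5}&11&\ov{2}&9&\ov{12}&\ov{17}&0&5\\
40+&\ov{18}&\ov{14}&14&\ov{13}&9&17&\ov{11}&17&0&5\\
50+&4&8&\ov{11}&2&\ov{13}&\ov{3}&\ov{10}&\ov{16}&7&17\\
60+&\ov{9}&\ov{8}&\ov{7}&6&8&\ov{6}&9&12&10&\ov{3}\\
70+&\ov{18}&10&\ov{8}&\ov{13}&17&\ov{18}&11&1&4&6\\
80+&14&\ov{0}&\ov{3}&\ov{15}&12&15&\ov{9}&\ov{14}&\ov{5}&10\\
90+&\ov{6}&18&\ov{1}&\ov{12}&\ov{18}
\end{array}
\]

Given words $u_i,v_i\in\{0,1\}^4$, let $f=(f_1,f_2,f_3,f_4)$ be the function
which equals $u_i$ on $2^iH$, equals $v_i$ on $-2^iH$, and vanishes at $0$.
Put $S_k=\{x:f_k(x)=1\}$. The total number of ways of writing $r\ne0$ as a
difference of two elements of the same $S_k$ is
\[ \la(r)=\sum_x f(x)\cdot f(x+r), \]
where the dot is the scalar product over the integers. The $S_k$ form an SDS
when this number does not depend on $r$. As $\la(\pm hr)=\la(r)$ for $h\in H$,
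it is enough to consider $r=2^j$.

Write $x=mr$ and combine the terms with $m$ and $-1-m$. The terms with
$m=0,-1$ vanish, and $m=95$ is paired with itself. Thus
\begin{equation}\label{pair}
\la(r)=f(95r)\cdot f(-95r)+\sum_{m=1}^{94}\langle mr,(m+1)r\rangle,
\end{equation}
where $\langle x,y\rangle=f(x)\cdot f(y)+f(-x)\cdot f(-y)$. Note that
$\langle x,y\rangle=\langle y,x\rangle=\langle -x,-y\rangle$.

Apart from bars, the labels of $m$ and $m+1$ are $s$ and $s+d$ in some order,
for a unique $s$ and a unique $d$ with $0\le d\le9$. Say that $m$ has type
$\ov{d}$ if exactly one of the two labels is barred, and type $d$ otherwise.
For $r=2^j$, the term of \eqref{pair} given by an $m$ of type $t$ is then
$T_t(j+s)$, where
\[
T_d(i)=u_i\cdot u_{i+d}+v_i\cdot v_{i+d},\qquad
T_{\ov{d}}(i)=u_i\cdot v_{i+d}+v_i\cdot u_{i+d}.
\]
We run once through $m=1,\ldots,94$ and enter each $s$ in a list $L_t$
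according to the type. For instance, $6$ and $7$ have labels $14$ and
$\ov{0}$, so $14$ is entered in $L_{\ov{5}}$.

We make one adjustment for the type $\ov{0}$, which occurs for $m=32,42$. We
redefine $T_{\ov{0}}(i)$ as $u_i\cdot v_i$, half of the value above, and enter
each $s$ twice. Since $95$ has label $\ov{18}$, the first term of \eqref{pair}
is now $T_{\ov{0}}(j+18)$, and so we also enter $18$ in $L_{\ov{0}}$. The
lists are
\[
\begin{array}{c|l|l}
d&L_d&L_{\ov{d}}\\ \hline
0&2,16&5,5,14,14,18\\
1&0,4,7,8,12&1,6,13,15,17\\
2&4,6,8,10,17&5,6,8,17,18\\
3&0,1,4,9,12&0,6,8,9,12\\
4&3,3,4,14,18&6,9,11,12,13
\end{array}
\qquad
\begin{array}{c|l|l}
d&L_d&L_{\ov{d}}\\ \hline
5&0,0,8,9,12&1,5,14,14,15\\
6&1,4,10,12,15&5,9,11,11,18\\
7&3,13,14,15,16&2,3,11,16,18\\
8&6,9,12,13,15&3,8,9,10,13\\
9&5,6,11,13,17&2,2,4,7,7
\end{array}
\]
and, with repetitions counted, \eqref{pair} becomes
\begin{equation}\label{sum}
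\la(2^j)=\sum_t U_t(j),\qquad U_t(j)=\sum_{s\in L_t}T_t(j+s).
\end{equation}

In this notation the first example of \cite{DZ} is given by the following
words, listed for $i=0,1,\ldots,18$:
\[
\begin{array}{lllllllllll}
u_i:&0010&0000&0000&1000&0001&1011&1001&0100&0111&0001\\
&0100&0000&0111&0111&0011&0010&0000&1011&1110\\[3pt]
v_i:&1101&0011&1110&1101&0101&1010&0111&1100&1111&1010\\
&0101&0101&0001&0011&1110&1010&1100&1001&1100
\end{array}
\]
The four positions contain $17,18,18,20$ ones, so the $S_k$ have
$85,90,90,100$ elements. Line $t$ of the next table shows the $19$ digits
$T_t(i)$, followed by the $19$ sums $U_t(j)$. For example,
$T_1(0)=0010\cdot0000+1101\cdot0011=1$ and $U_1(0)=1+1+3+3+4=12$.
{\footnotesize\setlength{\arraycolsep}{2.8pt}
\[
\begin{array}{c|c|*{19}{r}}
t&T_t(0),\ldots,T_t(18)&\multicolumn{19}{c}{U_t(0),\ldots,U_t(18)}\\ \hline
0&42343\;55373\;32455\;3255&5&9&8&9&7&6&11&6&8&7&7&12&8&6&4&9&10&9&5\\
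1&11221\;31330\;21433\;1133&12&10&8&9&10&13&12&9&10&9&13&7&10&10&13&8&6&11&10\\
2&21123\;14130\;21222\;2230&15&3&13&5&10&7&11&9&10&10&8&8&7&10&6&12&7&13&6\\
3&31231\;42221\;21103\;2212&7&9&11&9&9&11&10&10&6&7&12&6&9&9&10&13&7&9&11\\
4&21223\;32142\;10033\;2013&13&13&9&8&11&15&9&6&3&10&14&11&5&5&10&12&7&4&10\\
5&22231\;02153\;01323\;1231&15&9&8&11&9&8&9&7&17&12&6&7&10&11&11&8&9&9&9\\
6&20312\;02152\;11221\;2223&7&8&8&10&10&8&10&11&9&8&5&10&10&9&7&12&7&14&7\\
7&22222\;23231\;11223\;1142&9&11&10&12&12&11&9&9&9&11&11&13&10&8&10&7&8&10&10\\
8&41122\;33122\;22112\;0133&7&7&9&7&11&11&9&9&9&9&12&10&12&12&8&10&10&8&10\\
9&11112\;41241\;21012\;3114&8&9&11&9&8&9&5&10&6&9&11&8&10&12&7&6&10&8&9\\[3pt]
\ov{0}&00011\;21130\;10121\;1022&8&4&2&10&5&3&2&3&7&7&6&3&6&11&2&3&1&4&8\\
\ov{1}&10111\;32221\;12342\;0122&8&8&6&5&8&7&8&10&7&7&8&11&11&8&6&9&9&9&10\\
\ov{2}&10032\;15031\;22320\;2221&12&8&6&6&9&11&8&13&9&7&9&8&7&7&9&4&6&14&7\\
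\ov{3}&11221\;42222\;21113\;2023&8&8&10&8&5&11&11&6&8&11&8&6&11&8&9&11&10&9&12\\
\ov{4}&12123\;22142\;20133\;1023&8&10&11&7&8&8&8&9&9&9&7&11&11&8&12&10&12&8&9\\
\ov{5}&31131\;11151\;00222\;1031&7&4&7&13&7&8&4&12&10&5&4&5&12&14&6&1&6&10&10\\
\ov{6}&30222\;14141\;11132\;1123&7&10&8&11&8&7&7&12&12&9&9&6&9&8&16&5&15&6&10\\
\ov{7}&12011\;24120\;11221\;1043&5&9&10&8&9&4&9&9&6&11&5&7&4&6&11&11&9&4&8\\
\ov{8}&31103\;33013\;20222\;0143&8&10&7&8&10&8&9&8&9&12&12&10&5&5&11&15&11&5&7\\
\ov{9}&20023\;32142\;10221\;3114&5&15&12&9&8&8&13&6&10&4&7&15&7&7&6&8&14&10&6
\end{array}
\]}%
Each of the $19$ columns on the right adds up to $174$. By \eqref{sum},
$\la(r)=174$ for all $r\ne0$.

Let $A,B,C,D$ be the circulant matrices with $(x,y)$-entry $1-2f_k(y-x)$, for
$k=1,2,3,4$. For $x\ne y$, the $(x,y)$-entry of $AA^T+BB^T+CC^T+DD^T$ is
\[ 4\cdot191-4\sum_{k=1}^4|S_k|+4\la(x-y)=4(191-365+174)=0, \]
so this matrix is $764I_{191}$. The theorem of Goethals and Seidel \cite{GS}
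states that, if $A,B,C,D$ are circulant $\{\pm1\}$-matrices of order $n$ with
$AA^T+BB^T+CC^T+DD^T=4nI_n$, and $R$ is the permutation matrix with ones on
the back diagonal, then
\[
\begin{pmatrix}
A&BR&CR&DR\\
-BR&A&D^TR&-C^TR\\
-CR&-D^TR&A&B^TR\\
-DR&C^TR&-B^TR&A
\end{pmatrix}
\]
is a Hadamard matrix of order $4n$. This completes the proof of existence
for the order $764$.

The second example of \cite{DZ}, whose sets we call $S'_k$, has the words
\[
\begin{array}{lllllllllll}
u_i:&1100&0000&1000&0111&1111&0000&1000&1111&0110&0111\\
&0101&0001&0011&0110&1010&1011&0010&0100&1101\\[3pt]
v_i:&1101&0100&0001&1001&1010&1110&0000&0110&0001&1101\\
&1001&0011&1001&0000&1011&0111&0010&0111&1100
\end{array}
\]
The sets have the same sizes as before, and the same lists $L_t$ give
{\footnotesize\setlength{\arraycolsep}{2.8pt}
\[
\begin{array}{c|c|*{19}{r}}
t&T_t(0),\ldots,T_t(18)&\multicolumn{19}{c}{U_t(0),\ldots,U_t(18)}\\ \hline
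0&51256\;31636\;43425\;6245&4&9&11&8&2&8&8&12&7&4&10&5&11&10&5&8&7&10&7\\
1&10142\;01234\;22114\;2124&9&8&12&12&9&8&12&11&7&9&16&11&3&5&15&12&7&6&13\\
2&20111\;20422\;30312\;3031&9&9&10&7&11&7&9&9&6&13&5&11&5&7&7&5&9&7&9\\
3&30005\;00214\;12312\;3011&15&2&4&13&7&7&7&8&9&7&8&13&4&4&13&7&5&5&7\\
4&31132\;20222\;23112\;3013&13&12&5&4&12&11&9&8&12&7&8&9&11&4&8&13&13&4&7\\
5&20134\;10223\;21113\;1024&10&6&8&9&10&8&8&7&6&13&13&8&4&6&15&9&4&8&13\\
6&11153\;10224\;02210\;2122&8&6&9&10&5&9&6&12&12&4&8&10&10&9&7&6&11&6&12\\
7&30142\;10321\;21202\;3221&11&11&9&8&9&7&9&9&9&9&6&8&9&10&8&7&8&5&8\\
8&21123\;01513\;31003\;4104&8&12&9&12&6&9&11&6&8&11&9&9&7&13&13&6&9&12&5\\
9&40142\;21224\;30124\;2031&8&9&12&10&13&8&10&6&12&12&7&13&10&9&8&9&14&12&8\\[3pt]
\ov{0}&20012\;00202\;11102\;2112&6&6&6&2&9&8&2&2&4&8&6&3&7&5&8&4&4&5&5\\
\ov{1}&10233\;10323\;23014\;2135&6&15&11&12&9&11&9&7&12&11&9&10&10&14&6&10&12&14&7\\
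\ov{2}&11221\;30513\;21322\;3021&7&10&10&8&12&8&10&11&9&13&8&8&7&8&9&8&12&6&11\\
\ov{3}&31114\;21322\;02411\;3012&12&7&6&12&9&7&11&10&5&9&6&11&10&7&10&12&6&9&11\\
\ov{4}&40042\;21211\;23123\;3003&8&10&12&8&7&9&11&9&7&10&10&8&8&13&6&6&9&10&9\\
\ov{5}&20114\;10303\;41212\;0033&5&1&7&13&12&8&5&5&10&15&3&5&10&8&12&9&8&9&10\\
\ov{6}&11032\;01215\;01210\;1132&9&6&6&3&11&4&8&8&8&5&7&8&8&7&6&5&4&16&6\\
\ov{7}&41222\;10431\;21211\;5211&8&11&6&8&12&13&8&6&12&7&10&9&10&12&5&9&14&9&11\\
\ov{8}&11233\;21414\;31003\;5103&11&14&11&3&7&12&14&10&7&7&8&9&12&13&9&13&11&8&11\\
\ov{9}&41121\;20224\;30205\;2042&7&10&10&12&2&12&7&18&12&0&17&6&18&10&4&16&7&13&4
\end{array}
\]}%
Again every column on the right adds up to $174$, and we obtain a second
Hadamard matrix of order $764$.

It remains to show that the two SDS's are inequivalent. Equivalence allows us
to permute the sets, to translate, negate or complement any one of them, and
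to multiply all of them by a non-zero residue. In view of the sizes, it would
give $S_2=aS'_k+b$ with $a\ne0$ and $k\in\{2,3\}$. The elements of each coset
of $H$ add up to $0$, so summing both sides yields $90b=0$. Hence $b=0$ and
$|S_2\cap-S_2|=|S'_k\cap-S'_k|$. But $S_2$ contains both of the cosets
$\pm2^iH$ exactly for $i=7,8,10,18$, whereas $S'_2$ does so for
$i=0,7,9,17,18$, and $S'_3$ for $i=4,7,14,15,16$. The two intersections
therefore have $40$ and $50$ elements, a contradiction.

\end{document}
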